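\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{bbm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage[colorlinks,linkcolor=purple,citecolor=blue,urlcolor=blue]{hyperref}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbbm{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\title{Rigidity of non-negligible objects by closing a single strand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be an indecomposable object of a Cauchy complete linear braided category with finite dimensional morphism spaces, and suppose that the unit is a direct summand of some $Y\otimes X$.
Etingof and Penneys showed that $X$ is rigid as soon as $\dim\End(X^{\otimes n})<n!$ for one value of $n$.
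We give a short proof of their theorem.
If $X$ is not rigid, then a single partial trace and the argument of Nakayama's lemma give
$\dim\End(X^{\otimes (n+1)})\ge (n+1)\dim\End(X^{\otimes n})$.
The proof works with any retraction onto the unit and needs no combinatorics of symmetric groups.
The same estimate shows that nilpotent endomorphisms of rigid objects of moderate growth have quantum trace zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our terminology for monoidal categories follows \cite{EGNO}.
Throughout, $\cC$ is a braided monoidal category, linear over an arbitrary field $\Bbbk$, in which morphism spaces are finite dimensional and $\End(\one)=\Bbbk$.
We take $\cC$ to be \emph{Cauchy complete}: finite direct sums exist and idempotents split.
For $X\in\cC$, write
\[
X^n:=X^{\otimes n}
\qquad\text{and}\qquad
d_n(X):=\dim\End(X^n).
\]
As in \cite{EP}, an object $X$ is \emph{non-negligible} if it is indecomposable and $\one$ is a direct summand of $Y\otimes X\cong X\otimes Y$ for some $Y\in\cC$, and $X$ has \emph{moderate growth} if $d_n(X)<n!$ for some $n$.
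The purpose of this note is to give a simpler proof of the following theorem of Etingof and Penneys.

\begin{thm}[{\cite[Thm.~1.1]{EP}}]
\label{thm:EP}
If $X\in\cC$ is non-negligible and has moderate growth, then $X$ is rigid.
\end{thm}

We obtain it in \S\ref{sec:main} from an estimate comparing two consecutive tensor powers:

\begin{thm}
\label{thm:Ratio}
If $X\in\cC$ is non-negligible and not rigid, then
\[
d_{n+1}(X)\ge (n+1)\,d_n(X)\qquad\text{for all }n\ge1.
\]
\end{thm}

Our starting point is that of \cite{EP}.
A retraction $X\otimes Y\to\one$ and its splitting allow one to close up a strand labeled by $X$.
Closing one strand of a crossing gives a \emph{curl} in $\End(X)$, which lies in the radical unless $X$ is rigid.
Etingof and Penneys lift the $n!$ permutations to braids and pair them by closing all $n$ strands.
The curls then sit on closed loops, where nilpotence does not by itself force them to vanish, so the retraction has to be chosen specially.
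The new point here is to \emph{close only one strand}, and to take coefficients in $\End(X^n)$ instead of $\Bbbk$.
The curls stay on open strands, where their nilpotence is all that is needed, and only $n+1$ braids occur.
We compare the two proofs in \S\ref{sec:compare}.\footnote{The tools have a longer history.
The partial trace and the curl are analogues of the left inverse and the statistics parameter of a superselection sector \cite{DHR,FRS}, which Longo related to the Jones index \cite{Lon}.
Our $n+1$ braids are the coset representatives familiar from the Markov trace on Hecke algebras \cite{Jon}, and we use them much like an orthonormal family in the sense of Pimsner and Popa \cite{PP}.}

The closest later work we know of is by McRae \cite{McR}, who presents a proof that non-negligibility can be dropped when $\cC$ is an abelian pivotal braided r-category with simple unit.\footnote{In \cite{McR} this proof is attributed to ChatGPT, prompted by Bin Gui.}
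That argument again pairs all $n!$ permutation braids, and because of its extra hypotheses it does not contain Theorem \ref{thm:EP}.

Since we allow any retraction, our estimate also applies directly to the quantum trace of a rigid object $X$,
\[
\Tr_X(f):=\ev_X\,(\id_{X^*}\otimes f)\,c_{X^*,X}^{-1}\,\coev_X\in\Bbbk,
\qquad f\in\End(X),
\]
where $c$ is the braiding.
In \S\ref{sec:trace} we get:

\begin{cor}[{cf.~\cite[Cor.~1.5, Lem.~1.6]{EP}}]
\label{cor:Trace}
If $X\in\cC$ is rigid and has moderate growth, then $\Tr_X(f)=0$ for every nilpotent $f\in\End(X)$.
\end{cor}

\section{Proofs}

\subsection{Auxiliary lemmas}
Associators and unitors are omitted from the notation.
Let $X,Y\in\cC$ be any objects equipped with morphisms
\[
s:\one\to X\otimes Y,
\qquad
r:X\otimes Y\to\one,
\qquad
rs=\id_\one.
\]
The two \emph{curls} of the pair $(r,s)$ are
\[
\gamma_\pm:=(\id_X\otimes r)(c_{X,X}^{\pm1}\otimes\id_Y)(\id_X\otimes s)\in\End(X).
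\]
The first lemma is standard (compare \cite[Lem.~2.1]{EP}), and we prove it to keep this note self-contained.

\begin{lem}
\label{lem:Invertible}
If $\gamma_+$ or $\gamma_-$ is invertible, then $X$ is rigid.
\end{lem}

\begin{proof}
The hexagon axiom and naturality give
$(\id_X\otimes c_{X,Y})(c_{X,X}\otimes\id_Y)(\id_X\otimes s)=s\otimes\id_X$.
From this identity, and the same one for the reverse braiding, we get
\begin{equation}
\label{eq:Curls}
\gamma_+=(\id_X\otimes rc_{X,Y}^{-1})(s\otimes\id_X),
\qquad
\gamma_-=(\id_X\otimes rc_{Y,X})(s\otimes\id_X).
\end{equation}
So there is an $e:Y\otimes X\to\one$ for which $z:=(\id_X\otimes e)(s\otimes\id_X)$ is invertible.
Replacing $e$ by $e(\id_Y\otimes z^{-1})$, we arrange that $z=\id_X$.
The other zig-zag $p:=(e\otimes\id_Y)(\id_Y\otimes s)\in\End(Y)$ then satisfies
\[
(\id_X\otimes p)s=(z\otimes\id_Y)s=s,
\qquad\text{hence}\qquad
p^2=(e\otimes\id_Y)\bigl(\id_Y\otimes(\id_X\otimes p)s\bigr)=p.
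\]
Split $p=\iota\pi$ with $\pi\iota=\id_{Y'}$.
The two zig-zags of $(\id_X\otimes\pi)s$ and $e(\iota\otimes\id_X)$ are $z=\id_X$ and $\pi p\iota=\id_{Y'}$, so $Y'$ is a left dual of $X$.
In a braided category, a left dual $(Y',\ev,\coev)$ is also a right dual, via $\ev\circ c_{X,Y'}$ and $c_{Y',X}^{-1}\circ\coev$ \cite[\S7]{JS}.
\end{proof}

The second lemma is the heart of the proof.
A subspace $R$ of an algebra is called \emph{nilpotent} if $R^m=0$ for some $m$, where $R^m$ is the span of all products of $m$ elements of $R$.

\begin{lem}
\label{lem:Nilpotent}
If $\gamma_+$ and $\gamma_-$ lie in a nilpotent subspace $R\subset\End(X)$, then $d_{n+1}(X)\ge(n+1)\,d_n(X)$ for all $n\ge1$.
\end{lem}

\begin{proof}
Put $A:=\End(X^n)$, and let $E:\End(X^{n+1})\to A$ be the map which closes the last strand:
\[
E(f):=(\id_{X^n}\otimes r)(f\otimes\id_Y)(\id_{X^n}\otimes s)
=
\begin{tikzpicture}[baseline=-.1cm]
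\draw[very thick] (-.3,-.9) -- (-.3,.9);
\draw (.3,-.4) -- (.3,.4) arc(180:0:.3cm) -- (.9,-.4) arc(0:-180:.3cm);
\draw[thick, fill=white, rounded corners=4pt] (-.58,-.28) rectangle (.58,.28);
\node at (0,0) {$f$};
\node at (-.65,-.7) {$\scriptstyle X^n$};
\node at (1.1,0) {$\scriptstyle Y$};
\node at (.6,.87) {$\scriptstyle r$};
\node at (.6,-.87) {$\scriptstyle s$};
\end{tikzpicture}.
\]
Since $rs=\id_\one$, we have $E(a\otimes\id_X)=a$ for $a\in A$.
We may therefore regard $A$ as a subalgebra of $\End(X^{n+1})$ via $a\mapsto a\otimes\id_X$.
By the interchange law, $E(afa')=aE(f)a'$ for $a,a'\in A$.

For $1\le k\le n$, let $\sigma_k\in\End(X^{n+1})$ be $c_{X,X}$ acting on the factors $k$ and $k+1$, and let $B\subset A$ be the group generated by $\sigma_1,\dots,\sigma_{n-1}$.
Let $R_k\subset A$ be $R$ acting on the $k$-th factor, and put $N:=R_1+\dots+R_n$.
Elements of different $R_k$ commute, so $R^m=0$ implies $N^{nm}=0$.
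By naturality, conjugation by $b\in B$ permutes the $R_k$, so $bN=Nb$.
Also,
$E(\sigma_n^{\pm1})=\id_{X^{n-1}}\otimes\gamma_\pm\in N$.

For $1\le i\le n+1$, consider the braiding which moves the last factor to position $i$:
\[
t_i:=\id_{X^{i-1}}\otimes c_{X^{n+1-i},X}=\sigma_i\sigma_{i+1}\cdots\sigma_n
\qquad\qquad(t_{n+1}=\id).
\]
Naturality gives $t_i^{-1}\sigma_k=\sigma_{k-1}t_i^{-1}$ for $i<k\le n$.
So for $i<j$ we have $t_i^{-1}t_j\in Bt_i^{-1}\subset B\sigma_n^{-1}B$, and, taking inverses, $t_j^{-1}t_i\in B\sigma_nB$.
Applying $E$, we obtain
\begin{equation}
\label{eq:Orthogonal}
E(t_i^{-1}t_j)\in BNB=NB
\qquad\text{whenever }i\ne j.
\end{equation}

It remains to show that the linear map
\[
A^{\oplus(n+1)}\to\End(X^{n+1}),
\qquad
(a_1,\dots,a_{n+1})\mapsto\sum_j t_ja_j,
\]
is injective.
Suppose $\sum_jt_ja_j=0$.
Multiplying on the left by $t_i^{-1}$ and applying $E$ gives
\[
a_i=-\sum_{j\ne i}E(t_i^{-1}t_j)\,a_j
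\qquad\text{for every }i.
\]
By \eqref{eq:Orthogonal}, if all the $a_j$ lie in $N^\ell A$, then they all lie in $NBN^\ell A=N^{\ell+1}A$.
They do lie in $N^0A=A$, and $N$ is nilpotent, so they are all zero.
\end{proof}

\subsection{Proof of Theorems \ref{thm:EP} and \ref{thm:Ratio}}
\label{sec:main}
Let $X$ be non-negligible and not rigid, and take any $Y,r,s$ as above.
Since $X$ is indecomposable, the finite dimensional algebra $\End(X)$ has no nontrivial idempotents, so its non-invertible elements form a nilpotent ideal $R$ \cite[\S\S4, 19]{Lam}.
By Lemma \ref{lem:Invertible}, $\gamma_\pm\in R$, and Lemma \ref{lem:Nilpotent} gives Theorem \ref{thm:Ratio}.
As $d_0(X)=1$ and $d_1(X)\ge1$, it follows that $d_n(X)\ge n!$ for all $n$.
This proves Theorem \ref{thm:EP}.
\qed

\subsection{Proof of Corollary \ref{cor:Trace}}
\label{sec:trace}
Suppose $f$ is nilpotent with nonzero trace, and rescale it so that $\Tr_X(f)=1$.
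Set
\[
Y:=X^*,
\qquad
s:=\coev_X,
\qquad
r:=\ev_X\,(\id_Y\otimes f)\,c_{Y,X}^{-1},
\]
so that $rs=\id_\one$.
Put $q:=c_{Y,X}^{-1}c_{X,Y}^{-1}\in\End(Y\otimes X)$ and $\theta:=(\id_X\otimes\ev_X q)(\coev_X\otimes\id_X)$.
By naturality, $q$ commutes with $\id_Y\otimes f$ and with $f^*\otimes\id_X$.
Thus \eqref{eq:Curls} gives $\gamma_-=f$ and $\gamma_+=\theta f$, and the identities
\[
(f\otimes\id_Y)\coev_X=(\id_X\otimes f^*)\coev_X,
\qquad
\ev_X(f^*\otimes\id_X)=\ev_X(\id_Y\otimes f)
\]
give $f\theta=\theta f$.
Hence $\gamma_+$ and $\gamma_-$ span a nilpotent subspace.
By Lemma \ref{lem:Nilpotent}, $d_n(X)\ge n!$ for all $n$, so $X$ does not have moderate growth.
\qed

\section{Remarks}

\subsection{Comparison with the original proof}
\label{sec:compare}
Besides the idea of testing braids by closing strands, we have kept two ingredients of \cite{EP}, and reproved both.
One is that an invertible curl makes $X$ rigid.
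The other is the relation $t_i^{-1}t_j\in B\sigma_n^{\pm1}B$ for $i\neq j$, which is the computation underlying \cite[Lem.~2.3]{EP}.
The other three steps of that proof are no longer needed:
\begin{enumerate}
\item
the construction of a special retraction $r$ such that $r(x\otimes\id_Y)a=0$ for all $x$ in the radical of $\End(X)$ and all $a:\one\to X\otimes Y$ \cite[Lem.~2.2]{EP};
\item
the lift of $S_n$ to the braid group, the normal form for the lifted permutations, and the comparison of two normal forms at the last place where they differ;
\item
the pairing defined by $n$ nested cups and caps, and the manipulation of the closed diagram which brings it to the form $r(\gamma_\pm\otimes\id_Y)a$ \cite[\S2.2]{EP}.
\end{enumerate}
They are replaced by the observation that $N$ is nilpotent and normalized by $B$, and by the Nakayama argument in the last paragraph of the proof of Lemma \ref{lem:Nilpotent}.
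As the only closed diagram we evaluate is $rs$, the proof of Theorem \ref{thm:Ratio} does not use the hypothesis $\End(\one)=\Bbbk$.

\subsection{Sharpness of the estimate}
The factor $n+1$ in Theorem \ref{thm:Ratio} is optimal.
In the category $OB(\infty)$ of \cite[\S3.3]{EP}, the object $X=[1,0]$ is non-negligible and not rigid, and $\End(X^n)\cong\mathbb{C}[S_n]$.
So equality holds for every $n$.

\subsection{The source of the factorial}
In the setting of Lemma \ref{lem:Nilpotent}, $E(t_i^{-1}t_j)$ is the composite of
\[
(t_j\otimes\id_Y)(\id_{X^n}\otimes s):X^n\to X^{n+1}\otimes Y
\qquad\text{and}\qquad
(\id_{X^n}\otimes r)(t_i^{-1}\otimes\id_Y):X^{n+1}\otimes Y\to X^n.
\]
By \eqref{eq:Orthogonal}, the matrix $[E(t_i^{-1}t_j)]$ is unipotent, hence invertible.
Thus $(X^n)^{\oplus(n+1)}$ is a direct summand of $X^{n+1}\otimes Y$.
In this sense, tensoring a power of $X$ with $Y$ splits off its formal derivative, and $n!$ appears as the $n$-th derivative of $X^n$.

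\end{document}
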